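\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tilk}{\tilde{k}}
\newcommand{\kcyc}{k^{\mathrm{cyc}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Nm}{Nm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\title{A counterexample to Gras' conjecture on exceptional
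$\Z_p$-extensions of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an imaginary quadratic field and $p$ an odd prime which splits in $k$
and does not divide its class number.
By a theorem of Ozaki, the $\Z_p$-extensions of $k$ have Iwasawa invariants
$\lambda=1$ and $\mu=0$ with finitely many exceptions.
Gras conjectured that only the cyclotomic $\Z_p$-extension can have larger invariants.
We disprove this by determining $\lambda$ and $\mu$ for every $\Z_3$-extension of $\Q(\sqrt{-506})$.
\end{abstract}

\section{Introduction}\label{sec_intro}

Let $p$ be an odd prime number.
All algebraic extensions of $\Q$ are regarded as subfields of $\mathbb{C}$,
and $\tau$ denotes complex conjugation.

We begin with the basic notation.
For an algebraic extension $F$ of $\Q$, we write $X(F)$ for the Galois group of
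the maximal unramified abelian pro-$p$ extension of $F$.
Let $K$ be a $\Z_p$-extension of a number field $k$, with layers $k_n$.
Its Iwasawa invariants are the integers determined by
\[
\sharp X(k_n)=p^{\lambda(K/k)n+\mu(K/k)p^n+\nu(K/k)}\qquad(n\gg0).
\]
We have $\mu(K/k)=0$ exactly when $X(K)$ is finitely generated over $\Z_p$,
and then $\lambda(K/k)$ is the rank of $X(K)$ (see \cite[\S13.3]{washington}).
We denote by $\kcyc$ the cyclotomic $\Z_p$-extension of $k$ and by $\tilk$ the
compositum of all $\Z_p$-extensions of $k$.

The study of these invariants as functions of $K$, for a fixed $k$, goes back to
Greenberg \cite{greenberg}.
We consider it under the following assumption, which is in force throughout the paper.

\begin{ass}\label{ass}
The field $k$ is imaginary quadratic, $p=\pe\pb$ splits in $k$,
and $p$ does not divide the class number of $k$.
\end{ass}

Then $\tilk/k$ is a $\Z_p^2$-extension.
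There is a unique $\Z_p$-extension $N_\infty$ of $k$ which is unramified at $\pe$.
The prime $\pb$ is totally ramified in it, so all the invariants of $N_\infty$ and of
$\tau N_\infty$ vanish (\cite[Theorem 10.4]{washington}).
Every other $\Z_p$-extension has $\lambda\geq1$.
Minardi \cite{minardi} showed that $X(\tilk)$ is pseudo-null, and Ozaki proved the following.

\begin{thm}[{\cite[Theorem 1]{ozaki}}]\label{thm_ozaki}
All but finitely many $\Z_p$-extensions $K$ of $k$ satisfy $\lambda(K/k)=1$ and $\mu(K/k)=0$.
\end{thm}

A $\Z_p$-extension $K$ of $k$ is called {\it exceptional} if $\lambda(K/k)>1$ or $\mu(K/k)>0$.
Theorem \ref{thm_ozaki} does not say which extensions are exceptional.
It is well known that $\kcyc$ can be, and Gras proposed that there are no others.

\begin{conj}[{Gras \cite{gras}}]\label{conj_gras}
No $\Z_p$-extension of $k$ other than $\kcyc$ is exceptional.
\end{conj}

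To describe the evidence, write $\pb^{\,n}=(\xi)$ with $n$ positive and prime to $p$, and put
\[
\delta=\ord_{\pe}(\xi^{p-1}-1)-1 .
\]
Gras \cite{gras} proved that $K$ is not exceptional if it meets $N_\infty$ or $\tau N_\infty$
in a field of degree at least $p^\delta$ over $k$.
Earlier, Sands \cite{sands} and Fujii \cite{fujii} had bounded the invariants of
non-cyclotomic $\Z_p$-extensions when $\lambda(\kcyc/k)$ is small.
In fact the conjecture holds whenever $\lambda(\kcyc/k)\leq2$ (Corollary \ref{cor_small}).

Our main result, Theorem \ref{thm_main}, gives sufficient conditions for $k$ to have
exactly three exceptional $\Z_3$-extensions.
It has the following special case, which shows that Conjecture \ref{conj_gras} is false.

\begin{thm}\label{thm_example}
Let $p=3$ and $k=\Q(\sqrt{-506})$.
Then Assumption \ref{ass} holds, and $\mu(K/k)=0$ for every $\Z_3$-extension $K$ of $k$.
There is a $\Z_3$-extension $K^*$ of $k$, not Galois over $\Q$, such that
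\[
\lambda(K/k)=
\begin{cases}
3 & \text{if } K=\kcyc,\\
2 & \text{if } K=K^* \text{ or } \tau K^*,\\
0 & \text{if } K=N_\infty \text{ or } \tau N_\infty,\\
1 & \text{otherwise.}
\end{cases}
\]
\end{thm}

The support of $X(\tilk)$ is the intersection of two curves in the space of characters of
$\Gal(\tilk/k)$, and $\tau$ interchanges them.
We determine enough of their equations to find four $\Z_3$-rational intersection points
by Hensel's lemma.
Two of these characters cut out $\kcyc$, and the other two cut out $K^*$ and $\tau K^*$.
All the numerical input can be checked by hand.

In Section \ref{sec_module} we present $X(\tilk)$ in terms of one power series and descend to
$\Z_p$-extensions.
In Section \ref{sec_main} we formulate Theorem \ref{thm_main} and reduce it to three theorems.
Their proofs occupy Sections \ref{sec_cyclotomic}, \ref{sec_reciprocity} and \ref{sec_structure},
which can be read in any order.
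Section \ref{sec_lemmas} contains the computations for $\Q(\sqrt{-506})$.

\section{The module $X(\tilk)$}\label{sec_module}

The arguments of this section are of a standard kind.
We give them in full because the precise form of the relations of $X(\tilk)$ matters later.
All subgroups are closed, $G'$ denotes the commutator subgroup of a profinite group $G$,
and $[u,v]=uvu^{-1}v^{-1}$.

Let $\Omega$ be the maximal pro-$p$ extension of $k$ unramified outside $p$.
Put $G=\Gal(\Omega/k)$ and $\Gamma=\Gal(\tilk/k)$.
The class number of $k$ and the order of $\OO_k^\times$ are prime to $p$.
By class field theory, $G/G'$ is therefore the direct product of the inertia groups of $\pe$ and $\pb$,
each isomorphic to $\Z_p$.
In particular $G/G'=\Gamma$.
The Euler characteristic formula
\[
1-\dim H^1(G,\F_p)+\dim H^2(G,\F_p)=-r_2(k)=-1
\]
(see \cite[Chapter X, \S7]{NSW}) gives $H^2(G,\F_p)=0$.
Thus $G$ is a free pro-$p$ group of rank $2$.

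Fix a prime of $\Omega$ above $\pe$ and let $I\subset D\subset G$ be its inertia and decomposition groups.
Identify $k_{\pe}$ with $\Q_p$.
Let $\rec:\Q_p^\times\to D/D'$ be the local Artin map, which sends uniformizers to lifts of the
arithmetic Frobenius.
The group $D/D'$ is generated by $\rec(p)$ and $\rec(1+p)$, and $I/D'$ is generated by $\rec(1+p)$.
Choose a lift $x\in I$ of $\rec(1+p)^{-1}$ and put $y=\tau x\tau^{-1}$.
The images of $x$ and $y$ form a basis of $\Gamma$, so $x$ and $y$ generate $G$ freely.
They have the same image in $\Gal(\kcyc/k)$, namely the generator corresponding to $1+p$
under the cyclotomic character.
We write
\[
\Lambda=\Z_p[[\Gamma]]=\Z_p[[S,T]],\qquad S=x-1,\quad T=y-1 .
\]

Since $\rec(p)$ acts trivially on $\kcyc$, its image in $\Gamma$ is $y^ax^{-a}$ for some $a\in\Z_p$.
Choose $\varphi\in D$ such that
\begin{equation}\label{eq_frob}
\rec(p)=\varphi x^{-a}\quad\text{in } D/D'.
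\end{equation}
Then $\varphi$ is a Frobenius lift, $D$ is generated by $x$ and $\varphi$,
and $\varphi=wy^a$ with $w\in G'$.

\begin{lem}\label{lem_a}
We have $\ord_p(a)=\delta$. In particular $a\neq0$.
\end{lem}

\begin{proof}
Apply Artin reciprocity in $N_\infty/k$ to the generator $\tau\xi$ of $\pe^n$.
Its local symbol at $\pe$ is $y^{an}$.
Its local symbol at $\pb$ is $y^{-b}$ with $b=\log_p\xi/\log_p(1+p)$,
where $\xi$ is viewed in $k_{\pe}$.
The other symbols are trivial, so $an=b$.
Finally $\ord_p(b)=\delta$, which is finite because $\xi$ is not a root of unity.
\end{proof}

As $G$ is free, there is a homomorphism $G\to\Lambda\rtimes\Gamma$ with
$x\mapsto(1,x)$ and $y\mapsto(0,y)$.
Its first component is a continuous map $z:G\to\Lambda$ satisfying
\begin{equation}\label{eq_cocycle}
z(uv)=z(u)+u\,z(v),\qquad z(x)=1,\qquad z(y)=0 .
\end{equation}
It induces a $\Lambda$-homomorphism $G'/G''\to\Lambda$, and $z([x,y])=-T$.
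The element $[x,y]$ generates $G'$ as a normal subgroup of $G$.
Hence $G'/G''$ is a free $\Lambda$-module with basis $[x,y]$ (compare \cite{ihara}).

\begin{defn}
Define $g(S,T)\in\Lambda$ by $w=g(S,T)\cdot[x,y]$ in $G'/G''$, and write
\[
g(S,T)=g_0+g_1S+g_2T+(\text{terms of degree at least }2).
\]
We put
\[
f(S,T)=\frac{(1+T)^a-1}{T}+S\,g(S,T).
\]
\end{defn}

\begin{prop}\label{prop_presentation}
There is an isomorphism of $\Lambda$-modules $X(\tilk)\simeq\Lambda/\bigl(f(S,T),f(T,S)\bigr)$.
\end{prop}

\begin{proof}
The module $X(\tilk)$ is the quotient of $G'/G''$ by the $\Lambda$-submodule generated by the images of
$I\cap G'$ and $\tau(I\cap G')\tau^{-1}$.
Since $I/D'$ is generated by $x$, which has infinite order in $\Gamma$, we have $I\cap G'=D'$.
This is the normal subgroup of $D$ generated by
\[
[x,\varphi]=[x,w]\cdot w[x,y^a]w^{-1}.
\]
In $G'/G''$ we have $[x,w]=Sg(S,T)\cdot[x,y]$, and
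$[x,y^m]=(1+y+\dots+y^{m-1})\cdot[x,y]$ for positive integers $m$.
By continuity, $[x,\varphi]=f(S,T)\cdot[x,y]$.
Conjugation by $\tau$ interchanges $x$ and $y$, so it carries this element to $-f(T,S)\cdot[x,y]$.
\end{proof}

The next proposition is the usual descent; see \cite{ozaki} or \cite[\S6]{kataoka}.

\begin{prop}\label{prop_descent}
Let $K\neq N_\infty,\tau N_\infty$ be a $\Z_p$-extension of $k$ and put $H=\Gal(\tilk/K)$.
\begin{enumerate}
\item[$(1)$] There is an exact sequence of $\Z_p[[\Gal(K/k)]]$-modules
\[
0\to X(\tilk)_H\to X(K)\to H\to0 .
\]
\item[$(2)$] Identify $\Z_p[[\Gal(\kcyc/k)]]$ with $\Z_p[[U]]$ by $x\mapsto1+U$.
Then the characteristic ideal of $X(\kcyc)$ is generated by $Uf(U,U)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $H$ is a direct summand of $\Gamma$ of rank one, different from
$\langle x\rangle$ and $\langle y\rangle$.
It meets both trivially, so $\tilk/K$ is unramified.
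Hence $X(K)$ is the abelianization of an extension of $H$ by $X(\tilk)$.
As $H$ is procyclic, say with generator $h$, the commutator subgroup of this extension is $(h-1)X(\tilk)$.

(2) For $K=\kcyc$ we have $H=\langle xy^{-1}\rangle$, and so
$X(\tilk)_H\simeq\Z_p[[U]]/(f(U,U))$ by Proposition \ref{prop_presentation}.
Also $H\simeq\Z_p[[U]]/(U)$.
\end{proof}

The following corollary is close to the results of \cite{sands} and \cite{fujii}.
It is not used later, but it shows that the value $\lambda(\kcyc/k)=3$ in
Theorem \ref{thm_example} is the least possible for a counterexample.

\begin{cor}\label{cor_small}
If $\lambda(\kcyc/k)\leq2$, then Conjecture \ref{conj_gras} holds for $(k,p)$.
\end{cor}

\begin{proof}
We have $\mu(\kcyc/k)=0$ by \cite{FW}, so $f(U,U)$ modulo $p$ vanishes to order
$\lambda(\kcyc/k)-1$ at $U=0$.
If this order is $0$, then $f$ is a unit and $X(\tilk)=0$.
If it is $1$, then $p\mid a$ and $g_0$ is a unit, so $f(S,T)-f(T,S)$ is a unit multiple of $S-T$.
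Thus $X(\tilk)\simeq\Z_p[[U]]/(f(U,U))\simeq\Z_p$.
The group $\Gamma$ acts on it through a character of $\Gal(\kcyc/k)$,
which is non-trivial because $f(0,0)=a\neq0$.
In both cases $X(\tilk)_{\Gal(\tilk/K)}$ is finite for $K\neq\kcyc$,
and Proposition \ref{prop_descent} (1) applies.
\end{proof}

\section{Main results}\label{sec_main}

From now on $p=3$.
Let $\chi$ be the quadratic Dirichlet character attached to $k$.
Let $N$ be the first layer of $N_\infty/k$, that is, the subfield of $\tilk$ fixed by $x$ and $y^3$.
We write $\Nm$ for the norm from $N$ to $k$.
If $\delta\geq1$, then $x$ and $\varphi$ both fix $N$, so $\pe$ splits completely in $N$.

\begin{defn}
Suppose $\delta\geq1$.
We call $\eta\in\OO_N[1/3]^\times$ {\it admissible} if, at each of the three primes of $N$ above $\pe$,
its image in $\Q_3^\times$ belongs to $3^{\Z}\cdot(\Q_3^\times)^3$.
\end{defn}

\begin{thm}\label{thm_main}
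Suppose that the following conditions hold.
\begin{enumerate}
\item[$(a)$] $\delta\geq3$.
\item[$(b)$] One of the numbers $L(-2,\chi)$ and $L(-4,\chi)$ has $3$-adic valuation $3$,
and the other has valuation at least $4$.
\item[$(c)$] There is an admissible $\eta$ with $3\nmid\ord_{\pe}(\Nm\eta)$ and $3\mid\ord_{\pb}(\Nm\eta)$.
\end{enumerate}
Then $\mu(K/k)=0$ for every $\Z_3$-extension $K$ of $k$, and exactly three of these extensions are exceptional.
One is $\kcyc$, with $\lambda=3$.
The other two are interchanged by $\tau$ and have $\lambda=2$.
\end{thm}

The proof rests on three theorems.
The first, proved in Section \ref{sec_cyclotomic}, extracts information on $g$ from the
cyclotomic $\Z_3$-extension.

\begin{thm}\label{thm_cyclotomic}
Under $(a)$ and $(b)$, we have $\ord_3(g_0)=1$ and $g_1+g_2\not\equiv0\pmod3$.
\end{thm}

The series $f(U,U)$ only sees the sum $g_1+g_2$.
The second theorem, proved in Section \ref{sec_reciprocity}, separates the two coefficients.

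\begin{thm}\label{thm_reciprocity}
Suppose $\delta\geq1$ and $3\mid g_0$. Then every admissible $\eta$ satisfies
\[
g_2\ord_{\pe}(\Nm\eta)\equiv g_1\ord_{\pb}(\Nm\eta)\pmod3 .
\]
\end{thm}

For a non-trivial continuous character $\psi:\Gamma\to1+3\Z_3$, let $K_\psi$ be the fixed field of its kernel.
It is a $\Z_3$-extension of $k$.
The third theorem is proved in Section \ref{sec_structure}.

\begin{thm}\label{thm_structure}
Suppose $\delta\geq3$, $\ord_3(g_0)=1$, $3\nmid g_1$ and $3\mid g_2$.
Then $X(\tilk)$ is a free $\Z_3$-module of rank $4$, and $X(\tilk)\otimes\Q_3$ is the direct sum of four
non-trivial characters $\psi_1,\dots,\psi_4:\Gamma\to1+3\Z_3$.
Both $\pe$ and $\pb$ ramify in each $K_{\psi_i}$, and
\[
K_{\psi_1}=K_{\psi_2}=\kcyc,\qquad K_{\psi_4}=\tau K_{\psi_3}\neq K_{\psi_3}.
\]
\end{thm}

We grant these three theorems for the remainder of this section.

\begin{proof}[Proof of Theorem \ref{thm_main}]
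Theorem \ref{thm_cyclotomic} gives $\ord_3(g_0)=1$ and $3\nmid g_1+g_2$.
Theorem \ref{thm_reciprocity} and $(c)$ give $3\mid g_2$, and hence $3\nmid g_1$.
So Theorem \ref{thm_structure} applies.

Let $K\neq N_\infty,\tau N_\infty$ be a $\Z_3$-extension of $k$ and put $H=\Gal(\tilk/K)$.
The $\Z_3$-module $X(\tilk)_H$ is finitely generated, and its rank is the number of $\psi_i$ which are trivial on $H$.
The character $\psi_i$ is trivial on $H$ if and only if $K_{\psi_i}\subset K$, that is, $K_{\psi_i}=K$.
By Proposition \ref{prop_descent} (1),
\[
\mu(K/k)=0,\qquad \lambda(K/k)=1+\sharp\{i\mid K_{\psi_i}=K\}.
\]
The fields $K_{\psi_3}$ and $K_{\psi_4}$ are not stable under $\tau$, so they differ from $\kcyc$.
The theorem follows.
\end{proof}

The next two lemmas are proved in Section \ref{sec_lemmas}.

\begin{lem}\label{lem_field}
The field $k=\Q(\sqrt{-506})$ satisfies Assumption \ref{ass} and condition $(c)$, and it has $\delta=3$.
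\end{lem}

\begin{lem}\label{lem_values}
For $k=\Q(\sqrt{-506})$ we have $\ord_3L(-2,\chi)=3$ and $\ord_3L(-4,\chi)\geq4$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_example}]
The two lemmas verify the hypotheses of Theorem \ref{thm_main}.
Take for $K^*$ one of the two extensions with $\lambda=2$.
By Proposition \ref{prop_descent} (1), a non-exceptional $K\neq N_\infty,\tau N_\infty$ has $\lambda(K/k)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm_cyclotomic}}\label{sec_cyclotomic}

Let $\omega$ be the Teichm\"uller character.
We use the following case of the Iwasawa main conjecture.
Note that $X(\kcyc)$ equals its $\chi$-part, because $X(\Q^{\mathrm{cyc}})=0$.

\begin{thm}[{Mazur--Wiles \cite{MW}}]\label{thm_MW}
The characteristic ideal of $X(\kcyc)$ is generated by the power series $P(U)\in\Z_3[[U]]$ with
$P(4^s-1)=L_3(s,\chi\omega)$ for all $s\in\Z_3$,
where $L_3$ is the Kubota--Leopoldt $3$-adic $L$-function.
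\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_cyclotomic}]
For $j=2,4$ put $U_j=4^{-j}-1$. Then $U_2\equiv3$ and $U_4\equiv-3\pmod9$.
The interpolation formula (\cite[Theorem 5.11]{washington}) reads
\[
P(U_j)=L_3(-j,\chi\omega)=(1-3^j)L(-j,\chi).
\]
By Proposition \ref{prop_descent} (2) and Theorem \ref{thm_MW}, $P(U)$ is a unit multiple of $Uf(U,U)$.
Condition $(b)$ therefore says that one of $f(U_2,U_2)$ and $f(U_4,U_4)$ has valuation $2$,
while the other is divisible by $27$.

By $(a)$ and Lemma \ref{lem_a} we have $27\mid a$.
So $a$ and $\binom a2$ are divisible by $27$, and $\binom a3$ is divisible by $9$.
Consequently
\[
f(U,U)\equiv g_0U+(g_1+g_2)U^2\pmod{27}\qquad(U\in3\Z_3).
\]
Since $9\mid f(U_2,U_2)$, we get $3\mid g_0$. Dividing by $9$ gives
\[
\frac{f(U_2,U_2)}9\equiv(g_1+g_2)+\frac{g_0}3,\qquad
\frac{f(U_4,U_4)}9\equiv(g_1+g_2)-\frac{g_0}3\pmod3 .
\]
Exactly one of these residues is zero.
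This would be impossible if either $g_0/3$ or $g_1+g_2$ were divisible by $3$.
\end{proof}

\section{Proof of Theorem \ref{thm_reciprocity}}\label{sec_reciprocity}

In this section $3\mid a$ and $3\mid g_0$. Put
\[
R=\Lambda/(3,S,T^3)=\F_3[T]/(T^3)=\F_3[\Gal(N/k)],
\]
and let $\bar z:G\to R$ be the reduction of the cocycle \eqref{eq_cocycle}.
The group $G$ acts trivially on the line $\F_3T^2\subset R$.

\begin{lem}\label{lem_frobenius}
We have $\bar z(\varphi)=-g_2T^2$ and $\bar z(\tau\varphi\tau^{-1})=g_1T^2$.
\end{lem}

\begin{proof}
Since $\varphi=wy^a$ and $z(y^a)=0$, we have $z(\varphi)=z(w)=-Tg(S,T)$.
Its image in $R$ is $-g_2T^2$.

Next, $\tau\varphi\tau^{-1}=(\tau w\tau^{-1})x^a$, and $\tau w\tau^{-1}=-g(T,S)\cdot[x,y]$ in $G'/G''$.
As $x$ acts trivially on $R$, we have $\bar z(x^a)=a=0$.
Thus $\bar z(\tau\varphi\tau^{-1})$ is the image of $Tg(T,S)$ in $R$, which is $g_1T^2$.
\end{proof}

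\begin{proof}[Proof of Theorem \ref{thm_reciprocity}]
The group $G_N=\Gal(\Omega/N)$ acts trivially on $R$.
So $\bar z$ restricts to a homomorphism $G_N\to R$, and the cocycle relation gives
\begin{equation}\label{eq_equivariant}
\bar z(\sigma u\sigma^{-1})=\sigma\bar z(u)\qquad(\sigma\in G,\ u\in G_N).
\end{equation}
For a place $v$ of $N$, let $z_v:N_v^\times\to R$ be the composite of the local Artin map with this homomorphism.
If $v\nmid3$, then either $v$ is complex, or $z_v$ is unramified and $\eta$ is a unit at $v$.
In both cases $z_v(\eta)=0$.
Artin reciprocity yields
\begin{equation}\label{eq_product}
\sum_{v\mid3}z_v(\eta)=0 .
\end{equation}

First consider the primes above $\pe$.
We have $D\subset G_N$.
Let $v_0$ be the prime of $N$ below the prime of $\Omega$ fixed in Section \ref{sec_module}.
By \eqref{eq_frob} and Lemma \ref{lem_frobenius},
\[
z_{v_0}(3)=\bar z(\varphi)-a\bar z(x)=-g_2T^2 .
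\]
This element is $G$-invariant, so \eqref{eq_equivariant} shows that $z_v(3)=-g_2T^2$ for every $v\mid\pe$.
Each $z_v$ vanishes on cubes and $\eta$ is admissible. Hence
\begin{equation}\label{eq_split}
\sum_{v\mid\pe}z_v(\eta)=-g_2T^2\sum_{v\mid\pe}\ord_v(\eta)=-g_2\ord_{\pe}(\Nm\eta)\,T^2 .
\end{equation}

Now consider $\pb$.
Its decomposition group $\tau D\tau^{-1}$ is generated by $y$ and $\tau\varphi\tau^{-1}$,
which $\bar z$ sends to $0$ and $g_1T^2$.
Therefore $\bar z$ maps $\tau D\tau^{-1}$ into the trivial module $\F_3T^2$ and is a homomorphism on this group.
The inertia subgroup is generated by $y$ and commutators, so this homomorphism is unramified.
It sends Frobenius to $g_1T^2$.
Since $\pb$ is totally ramified in $N$, there is a single prime $v_1$ of $N$ above it, with residue degree one.
Thus $z_{v_1}$ is unramified and sends a uniformizer to $g_1T^2$, and
\begin{equation}\label{eq_ramified}
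z_{v_1}(\eta)=g_1\ord_{v_1}(\eta)\,T^2=g_1\ord_{\pb}(\Nm\eta)\,T^2 .
\end{equation}
Substituting \eqref{eq_split} and \eqref{eq_ramified} into \eqref{eq_product} proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm_structure}}\label{sec_structure}

We assume the hypotheses of Theorem \ref{thm_structure}. Put
\[
A=\Lambda/\bigl(f(S,T),f(T,S)\bigr),\qquad b=-\frac{g_0}{3g_1}\in\Z_3^\times .
\]
By Proposition \ref{prop_presentation} we may identify $X(\tilk)$ with $A$.

\begin{lem}\label{lem_upper}
The $\Z_3$-module $A$ is generated by four elements.
\end{lem}

\begin{proof}
Write $A/3A=\F_3[[S,T]]/J$, and let $\mm$ be the maximal ideal of $\F_3[[S,T]]$.
Since $27\mid a$, the reduction of $((1+T)^a-1)/T$ modulo $3$ is divisible by $T^{26}$.
Since $3$ divides $g_0$ and $g_2$, the two generators of $J$ are congruent to $g_1S^2$ and $g_1T^2$ modulo $\mm^3$.
Hence $\mm^3=\mm\cdot(S^2,T^2)\subset J+\mm^4$, and Nakayama's lemma gives $\mm^3\subset J$.
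It follows that $J=(S^2,T^2)$, so $A/3A$ has dimension $4$.
As $A$ is a compact $\Z_3$-module, the lemma follows.
\end{proof}

\begin{lem}\label{lem_points}
The system $f(3s,3t)=f(3t,3s)=0$ has exactly one solution $(s,t)\in\Z_3^2$ in each of the residue classes
\[
(0,0),\quad(b,b),\quad(b,0),\quad(0,b)\pmod3 .
\]
Each of these solutions has $s\neq0$ and $t\neq0$.
\end{lem}

\begin{proof}
Put $\Phi(s,t)=f(3s,3t)/9$.
Its coefficients lie in $\Z_3$ and tend to zero, and coefficientwise we have
\[
\Phi(s,t)\equiv\frac{g_0}3s+g_1s^2=g_1s(s-b)\pmod3 .
\]
So the four classes are the solutions modulo $3$ of $\Phi(s,t)=\Phi(t,s)=0$.
Modulo $3$ the Jacobian matrix of this system is diagonal, with entries $g_1(2s-b)$ and $g_1(2t-b)$.
It is invertible at each of the four classes, and Hensel's lemma gives the first assertion.

By Lemma \ref{lem_a}, $f(0,0)=a\neq0$, and $f(0,T)=((1+T)^a-1)/T\neq0$ for every nonzero $T\in3\Z_3$.
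Hence $s\neq0$, and by symmetry $t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
Let $(s_i,t_i)$, $1\leq i\leq4$, be the solutions of Lemma \ref{lem_points} in the order listed.
Define $\psi_i:\Gamma\to1+3\Z_3$ by
\[
\psi_i(x)=1+3s_i,\qquad\psi_i(y)=1+3t_i .
\]
These characters induce four distinct $\Z_3$-algebra homomorphisms $A\to\Z_3$, and hence a surjection
$A\otimes\Q_3\to\Q_3^4$.
By Lemma \ref{lem_upper}, $A$ is free of rank $4$ and this surjection is an isomorphism.
The elements $\psi_i(x)$ and $\psi_i(y)$ are different from $1$, so $\pe$ and $\pb$ ramify in $K_{\psi_i}$.

The system in Lemma \ref{lem_points} is symmetric in $s$ and $t$.
By uniqueness, $s_1=t_1$, $s_2=t_2$ and $(s_4,t_4)=(t_3,s_3)$.
Thus $\psi_1$ and $\psi_2$ are trivial on $xy^{-1}$ and cut out $\kcyc$, while $K_{\psi_4}=\tau K_{\psi_3}$.
Finally $\psi_3(x)$ generates $1+3\Z_3$, whereas $\psi_3(y)\in1+9\Z_3$.
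So the first layer of $K_{\psi_3}$ is ramified at $\pe$ and unramified at $\pb$.
Therefore $\tau K_{\psi_3}\neq K_{\psi_3}$.
\end{proof}

\begin{rem}
In the equation $f(3t_3,3s_3)=0$, the term $((1+3s_3)^a-1)/(3s_3)$ has valuation $\delta$,
and $g(3t_3,3s_3)\equiv g_0\pmod9$.
Hence $\ord_3(t_3)=\delta-2$, which means that $[K_{\psi_3}\cap\tau N_\infty:k]=3^{\delta-2}$.
This is compatible with the theorem of Gras quoted in Section \ref{sec_intro}.
\end{rem}

\section{Proofs of Lemmas \ref{lem_field} and \ref{lem_values}}\label{sec_lemmas}

In this section $k=\Q(\sqrt{-506})$.
As $506=2\cdot11\cdot23$, the discriminant of $k$ is $-2024$.

\begin{proof}[Proof of Lemma \ref{lem_field}]
Since $-506\equiv1\pmod3$, the prime $3$ splits in $k$.
The reduced binary quadratic forms of discriminant $-2024$ are
\begin{gather*}
(1,0,506),\ (2,0,253),\ (11,0,46),\ (22,0,23),\ (3,\pm2,169),\ (13,\pm2,39),\\
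(5,\pm4,102),\ (6,\pm4,85),\ (10,\pm4,51),\ (15,\pm4,34),\ (17,\pm4,30),\\
(9,\pm8,58),\ (18,\pm8,29),\ (15,\pm14,37),\ (19,\pm16,30),\ (25,\pm24,26).
\end{gather*}
So the class number is $28$, and Assumption \ref{ass} holds.

The element $\xi=41+\sqrt{-506}$ has trace $82$ and norm $2187=3^7$.
We name the primes above $3$ so that $(\xi)=\pb^{\,7}$.
Then $\xi\equiv82\pmod{\pe^7}$. Hence $\ord_{\pe}(\xi^2-1)=4$ and $\delta=3$.

It remains to verify $(c)$.
Put $c=\xi/9-6$ and consider Shanks' simplest cubic \cite{shanks}
\[
Q(Y)=Y^3-cY^2-(c+3)Y-1\in\OO_k[1/3][Y].
\]
Its discriminant is $(c^2+3c+9)^2$, and its roots are permuted cyclically by $\rho\mapsto-1/(1+\rho)$.
From $\xi^2=82\xi-2187$ we obtain
\[
c^2+3c+9=\frac{\xi^2-81\xi+2187}{81}=\frac{\xi}{81},
\]
which is a unit of $\OO_k[1/3]$.
Thus, for a root $\rho$ of $Q$, the extension $k(\rho)/k$ is Galois and unramified outside $3$.

At $\pb$ we have $c\equiv-6\pmod{\pb^{\,5}}$, so
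\[
Q(Y+1)=Y^3+(3-c)Y^2-3cY-(2c+3)\equiv Y^3+9Y^2+18Y+9\pmod{\pb^{\,5}}.
\]
The roots of this polynomial have valuation $2/3$.
Hence $k(\rho)/k$ is cyclic of degree $3$.
At $\pe$, both $c$ and $c+3$ have valuation $-2$.
The Newton polygon shows that $Q$ has three roots in $k_{\pe}=\Q_3$, of valuations $-2$, $2$ and $0$.
So $k(\rho)$ is a cyclic cubic extension of $k$ unramified outside $\pb$, and therefore $k(\rho)=N$.

Let $\rho_1\in k_{\pe}$ be the root of valuation $-2$, and put
$\rho_2=-1/(1+\rho_1)$ and $\rho_3=-1/(1+\rho_2)$.
In $\Z_3$ we have
\[
\rho_2\equiv0,\qquad\rho_3\equiv-1,\qquad
9\rho_1=9c-9\rho_2-9\rho_3\equiv\xi\equiv1\pmod9 .
\]
It follows that
\begin{equation}\label{eq_differences}
9(\rho_1-\rho_2)\equiv1,\qquad\rho_2-\rho_3\equiv1,\qquad9(\rho_3-\rho_1)\equiv-1\pmod9 .
\end{equation}

Now put $\eta=\rho+1/(1+\rho)$, a difference of two roots of $Q$.
It is integral over $\OO_k[1/3]$, and $(\Nm\eta)^2$ is the discriminant of $Q$.
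So $\Nm\eta=\pm\xi/81$ and $\eta\in\OO_N[1/3]^\times$.
The images of $\eta$ at the primes above $\pe$ are $\rho_1-\rho_2$, $\rho_2-\rho_3$ and $\rho_3-\rho_1$.
Every element of $\pm1+9\Z_3$ is a cube, so $\eta$ is admissible by \eqref{eq_differences}.
Finally $\ord_{\pe}(\Nm\eta)=-4$ and $\ord_{\pb}(\Nm\eta)=3$, which proves $(c)$.
\end{proof}

Lemma \ref{lem_values} can be checked from the definition of the generalized Bernoulli numbers,
but the sums are long.
We shorten them by Cohen's method \cite{cohen}.
Write $\chi_d$ for the quadratic character of fundamental discriminant $d$.
For $j=2,4$ and $n\geq1$, put
\[
e_j(n)=\sum_{d\mid n}\bigl(2^j\chi_{-4}(n/d)-\chi_{-4}(d)\bigr)d^j,\qquad
e_j(0)=-\tfrac12L(-j,\chi_{-4}).
\]
Since $L(-2,\chi_{-4})=-1/2$ and $L(-4,\chi_{-4})=5/2$, we have $e_2(0)=1/4$ and $e_4(0)=-5/4$.

\begin{lem}\label{lem_cohen}
We have
\[
-7L(-2,\chi)=\sum_{|m|\leq22}e_2(506-m^2),\qquad
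5L(-4,\chi)=\sum_{|m|\leq22}e_4(506-m^2).
\]
\end{lem}

\begin{proof}
For odd $r\geq3$, Cohen \cite{cohen} constructed a modular form
$\mathcal H_r=\sum_{n\geq0}H(r,n)q^n$ of weight $r+1/2$ on $\Gamma_0(4)$ with the following coefficients:
$H(r,0)=\zeta(1-2r)$;
$H(r,n)=0$ if $n\equiv1,2\pmod4$;
and $H(r,n)=L(1-r,\chi_{-n})$ if $-n$ is a fundamental discriminant.
The series $\mathcal H_r^*=\sum_{n\geq0}H(r,4n)q^n$ lies in the same space (\cite[\S1]{shimura}).

The series $E_j=\sum_{n\geq0}e_j(n)q^n$ is a linear combination of the two Eisenstein series of
weight $j+1$, level $4$ and character $\chi_{-4}$.
Put $\theta=\sum_{m\in\Z}q^{m^2}$. We claim that
\[
\theta E_2=-7(\mathcal H_3^*+8\mathcal H_3),\qquad
\theta E_4=5(\mathcal H_5^*+32\mathcal H_5).
\]
By the valence formula, a nonzero form of weight $\kappa$ on $\Gamma_0(4)$ vanishes to order at most
$\kappa/2$ at infinity.
Here the weights are $7/2$ and $11/2$, so it suffices to compare two and three coefficients, respectively.
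We have $\zeta(-5)=-1/252$, $\zeta(-9)=-1/132$ and $L(-4,\chi_{-8})=57$.
Both sides of the first identity begin with $\frac14+\frac72q$,
and both sides of the second with $-\frac54+\frac{25}2q+285q^2$.
This proves the claim.
The lemma follows on taking the coefficient of $q^{506}$, since $506\equiv2\pmod4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_values}]
For odd $u$ and $i\geq0$ we have
\[
e_j(2^iu)=\bigl(2^{j(i+1)}-\chi_{-4}(u)\bigr)\sum_{d\mid u}\chi_{-4}(u/d)\,d^j,
\]
and the last sum is multiplicative in $u$.
This gives the following residues modulo $81$, where $n=506-m^2$.
\[
\begin{array}{r|l|r|r||r|l|r|r}
m&n&e_2(n)&e_4(n)&m&n&e_2(n)&e_4(n)\\\hline
0&2\cdot11\cdot23&27&54&12&2\cdot181&3&78\\
1&5\cdot101&12&6&13&337&24&21\\
2&2\cdot251&18&63&14&2\cdot5\cdot31&42&57\\
3&7\cdot71&0&0&15&281&42&39\\
4&2\cdot5\cdot7^2&21&15&16&2\cdot5^3&6&48\\
5&13\cdot37&75&69&17&7\cdot31&54&27\\
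6&2\cdot5\cdot47&48&33&18&2\cdot7\cdot13&48&60\\
7&457&15&12&19&5\cdot29&66&60\\
8&2\cdot13\cdot17&51&39&20&2\cdot53&30&24\\
9&5^2\cdot17&18&63&21&5\cdot13&57&24\\
10&2\cdot7\cdot29&30&69&22&2\cdot11&15&30\\
11&5\cdot7\cdot11&54&27&&&&
\end{array}
\]
The entries with $1\leq m\leq22$ add up to $729$ for $e_2$ and to $864$ for $e_4$.
By Lemma \ref{lem_cohen},
\[
-7L(-2,\chi)\equiv27+2\cdot729\equiv27,\qquad
5L(-4,\chi)\equiv54+2\cdot864\equiv0\pmod{81}.
\]
This proves the lemma.
\end{proof}

\begin{rem}
Evaluating the same sums without reduction gives
$L(-2,\chi)=-3^3\cdot114988$ and $L(-4,\chi)=3^4\cdot45889136860$.
\end{rem}

\end{document}
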